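# The Splay Glass Phase Boundary of Planar Flux Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the glass temperature $T_g$ of a planar array of repelling flux lines pinned by splayed columnar defects. For any smooth distribution $P$ of column slopes, the liquid becomes unstable at a Cardy–Ostlund point, whose position depends on the splay only through the elastic moduli. For dilute columns we locate this point to all orders in the pin strength. The result contains no cutoff or fitted constant, and involves $P$ only through its value in the direction of the flux lines. For Gaussian disorder with splay $v_D$, the glass temperature vanishes as $v_D^{-1/5}$ at large splay and approaches the Bose glass temperature as $1/\ln^2 v_D$ at small splay. These results correct and extend the phase diagram of Devereaux *et al.*

---

A type II superconductor in a magnetic field carries current without loss only while its flux lines are held in place. The temperature up to which they are held depends on the geometry of the defects. Point defects produce a Vortex glass [1], and parallel ion tracks a Bose glass [2]. For lines confined to a plane, both transitions are controlled by the Luttinger parameter $K$, which measures the thermal fluctuations of the array. The first occurs at $K=1$ [3] and the second at $K=3/2$ [4].

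Hwa, Le Doussal, Nelson and Vinokur proposed splaying the tracks, and argued that this replaces the Bose glass by a new glass with a lower transition temperature [5]. Later work treated the tilt modulus of a weakly interacting liquid with splay [6], ground state roughness [7,8], and planar arrays tilted away from one column [9,10] or from many parallel ones [11,12]. The only quantitative phase diagram of the splayed planar array known to us is that of Devereaux, Scalettar, Zimanyi, Moon and Loh [13]. In it $T_g$ tends to the Bose glass temperature $T_{BG}$ at weak disorder, falls below it as $v_D^4$, and saturates at large splay.

We show that the recursion relations behind that diagram miss two effects, and that all three conclusions change. Our main result is the phase boundary (18). It holds for columns of finite strength, any smooth slope distribution and any field direction. Its Gaussian limit (19) is checked by two independent calculations, and Eqs. (24) and (25) connect it to the Bose glass. The methods are asymptotic expansions and the renormalization group (RG), not constructive proofs. As in Ref. [13], $T_g$ means the limit of stability of the liquid.

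We start from lines $r_i(z)$ with tension $\epsilon$ and contact repulsion $\nu_0$,

$$H=\int dz\Big\{\sum_i\Big[\frac{\epsilon}{2}\Big(\frac{dr_i}{dz}\Big)^2+V(r_i,z)\Big]+\nu_0\sum_{i<j}\delta(r_i-r_j)\Big\}.\tag{1}$$

The potential is $V(x,z)=\sum_aU(x-x_a-v_az)$, with a column profile $U$ of finite range. The intercepts $x_a$ are Poisson distributed with density $n$. The slopes $v_a$ are independent, with a smooth, rapidly decaying density $P(v)$ of width $v_D$. For thin columns, $U(x)=U\delta(x)$, the power spectrum of $V$ is

$$S(q_x,q_z)=\frac{2\pi\Delta_0}{|q_x|}\,P(-q_z/q_x),\qquad \Delta_0=nU^2 .\tag{2}$$

By Gaussian disorder we mean the limit $n\to\infty$ at fixed $\Delta_0$. With a Gaussian $P$ this is the model of Ref. [13].

Let the lines have mean density $\rho$ and mean slope $s$, with $P(s)>0$. We write $j=\rho s$ and $Q=2\pi\rho$, and let $f(\rho,j)$ be the quenched free energy per unit area. The shear $x\to x-sz$ brings the array to zero slope and gives a column the relative slope $w=v-s$. It changes $f$ only by $\epsilon j^2/2\rho$.

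The clean array is the Lieb–Liniger gas with $\hbar=T$ and mass $\epsilon$ [14]. Its coupling and sound velocity are

$$\gamma=\frac{\epsilon\nu_0}{\rho T^2},\qquad c=\frac{\pi T\rho}{\epsilon K}.\tag{3}$$

The function $K(\gamma)$ is known from the Bethe ansatz. It behaves as $1+4/\gamma$ for $\gamma\gg1$ and as $\pi/\sqrt\gamma$ for $\gamma\ll1$, so it rises from 1 as $T$ rises from zero.

In the sheared frame the line density is $\rho+\partial_x\phi/2\pi+\rho_1\cos(Qx+\phi)+\cdots$ [15], and

$$\frac HT=\int dx\,dz\Big\{\frac{c(\partial_x\phi)^2+c^{-1}(\partial_z\phi)^2}{8\pi K}+\frac VT\Big[\frac{\partial_x\phi}{2\pi}+\rho_1\cos(Qx+\phi)\Big]\Big\}.\tag{4}$$

The forward scattering term $V\partial_x\phi$ is removed by a shift $\phi\to\phi+\theta$, where $(c\,\partial_x^2+c^{-1}\partial_z^2)\theta=-2K\partial_xV/T$. For one thin column $\theta$ is a step of height $\vartheta_w=-2KUc/[T(c^2+w^2)]$. The mean number of columns with slope in $dv$ that separate $\mathbf r=(x,z)$ from the origin is $nP(v)|x-wz|\,dv$. Hence at large distance

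$$W(\mathbf r)\equiv\overline{[\theta(\mathbf r)-\theta(0)]^2}=\frac{4K^2c^2\Delta_0}{T^2}\int dv\,P(v)\frac{|x-wz|}{(c^2+w^2)^2}.\tag{5}$$

This grows linearly in every direction, consistent with the random walk roughness found numerically at $T=0$ [8].

What remains of the disorder is $\rho_1\,\mathrm{Re}\,(\xi e^{i\phi})$. Here $\xi=V_Qe^{iQx+i\theta}$, and $V_Q$ contains the Fourier components of $V$ near $q_x=-Q$. For Gaussian disorder $V_Q$ and $\theta$ are independent, because they involve disjoint sets of wave vectors. Thus

$$\overline{\xi(\mathbf r)\xi^*(0)}=C_Q(\mathbf r)\,e^{-W(\mathbf r)/2},\tag{6}$$

where $C_Q$ is the covariance of $V_Qe^{iQx}$. The integral $g$ of (6) over the plane is finite, and at weak disorder it tends to $\Delta_0P(s)/\rho$. At fixed $\theta$ the field $\xi$ is Gaussian, and the variance of its integral over a large box self-averages. On large scales $\xi$ is therefore complex white noise.

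The same holds for Poisson columns. The damping factor becomes $\exp[-n\int dv\,P\,|x-wz|(1-\cos\vartheta_w)]$. Two regions a distance $L$ apart share a column with probability $O(1/L)$, so higher cumulants are suppressed by powers of $L$.

We can now identify the two differences from Ref. [13]. First, the correlator of $V$ is $\Delta_0P(x/z)/|z|$, and its $1/r$ decay suggests the RG eigenvalue $3-2K$ obtained there at weak disorder. (The parameter called $K^{-1}$ there is our $2K$.) But the pinning term carries a factor $e^{iQx}$, which is absent from Eq. (4) of that paper. For Gaussian $P$ and $s=0$,

$$\int dx\,e^{iQx}\,\frac{P(x/z)}{|z|}=e^{-Q^2v_D^2z^2/2},\tag{7}$$

so pinning is local beyond the length $1/Qv_D$. Second, forward scattering is treated there as a marginal coupling that shifts an exponent. Equation (5) shows that it is relevant and causes exponential decay.

The terms omitted from (4) are irrelevant. Random stresses can be absorbed in $\theta$. The strain $\nabla\theta$ and the random parts of the local moduli have $1/r$ correlations, so their averages over a box of size $L$ vanish as $L^{-1/2}$. The large scale theory is thus the Cardy–Ostlund model, whose recursion relations are [3]

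$$\frac{dK_R}{dl}=0,\qquad \frac{dg}{dl}=2(1-K_R)\,g-O(g^2).\tag{8}$$

The constant $K_R$ includes the finite renormalization accumulated at shorter scales. A uniform gradient of $\phi$ changes $(\rho,j)$ by $(\partial_x\phi,-\partial_z\phi)/2\pi$, so the macroscopic moduli are the second derivatives of $f$. The transition is at

$$K_R\equiv\frac{\pi T}{\sqrt{f_{\rho\rho}f_{jj}-f_{\rho j}^2}}=1 .\tag{9}$$

To find this determinant for dilute columns we use the virial expansion

$$f=f_0+n\int dv\,P(v)\,e(\rho,v-s)+\cdots,\tag{10}$$

where $f_0$ is the clean free energy and $e$ is the free energy per unit length of one column. Pairs of columns cross at a density $\propto n^2|v-v'|$ and stay close over a length $\propto1/|v-v'|$. The next term is therefore $O(n^2)$, up to logarithms from the inverse distance tail of their interaction. Differentiation does not spoil this ordering. Derivatives in $s$ can be moved onto $P$. The rescaling $x\to bx$, $z\to b^2z$ turns derivatives in $\rho$ into dilations of $P$ and changes of the couplings.

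We first treat strong repulsion and an arbitrary column. At $\gamma=\infty$ the lines are free fermions, with $c=\pi T\rho/\epsilon$ and $f_0=\pi^2T^2\rho^3/6\epsilon+\epsilon j^2/2\rho$. The Hessian determinant is $\pi^2T^2$, the constant value familiar from dimer models [16].

The determinant is invariant under shear, so we may evaluate it in the frame where $j=0$. There the Hessian of $f_0$ is diagonal, with entries $\epsilon c^2/\rho$ and $\epsilon/\rho$. Also $\partial_\rho=(c/\rho)\partial_c$ and $\partial_j=\rho^{-1}\partial_s$. A small addition $f_1$ to the free energy therefore changes $K_R^{-2}$ by

$$\lambda=\frac1{\epsilon\rho}\,(\partial_c^2+\partial_s^2)f_1 .\tag{11}$$

We now show that $e$ is annihilated by this Laplacian unless the column is parallel to the lines.

In the frame of the column, the tilt is produced by an imaginary vector potential [11]. The one-particle Hamiltonian is $h_0+U(x)$, with $h_0=T^2(-i\partial_x+i\kappa)^2/2\epsilon$ and $\kappa=\epsilon|w|/T$. The sign of $w$ can be reversed by reflecting $x$. The states with $\mathrm{Re}\,E<\mu$ are filled. The insertion free energy at fixed $(\mu,\kappa)$ equals that at fixed $(\rho,j)$, so

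$$e=-\int\frac{d\omega}{2\pi}\,e^{\eta E}\ln\det\big[1+U(h_0-E)^{-1}\big],\qquad E=\mu+i\omega,\quad\eta\to0^+ .\tag{12}$$

Put $E=T^2k^2/2\epsilon$ with $\mathrm{Im}\,k>0$. In momentum space $(h_0-E)^{-1}$ has poles at $\pm k-i\kappa$, and there are two cases.

If $\mathrm{Im}\,k<\kappa$, both poles lie below the real axis. The kernel of the resolvent then vanishes for $x\ge x'$. The operator is triangular with zero diagonal, and the determinant equals 1.

If $\mathrm{Im}\,k>\kappa$, the kernel is $e^{\kappa(x-x')}$ times the usual Green function $(i\epsilon/T^2k)e^{ik|x-x'|}$. The exponential is a similarity transformation and drops out. By the Jost–Pais theorem [17] the determinant is $1/t(k)$, where $t$ is the ordinary transmission amplitude of $U(x)$. This amplitude is unchanged by reflection.

On the half line $\omega>0$, the second case begins at $k_+=\pi\rho+i\kappa=(\epsilon/T)(c+i|w|)$. Negative $\omega$ gives the complex conjugate. Thus $e=\mathrm{Re}\,G(k_+)$, where

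$$G(k_+)=\frac1{\pi i}\int_{E(k_+)}^{\mu+i\infty}dE\,e^{\eta E}\ln t,\qquad G'(k)=\frac{iT^2}{\pi\epsilon}\,k\ln t(k).\tag{13}$$

In the upper half plane $t$ has no zeros, and its poles (the bound states) lie on the imaginary axis. So $\ln t$ is analytic in the open first quadrant. By Cauchy's theorem $G$ depends only on the lower endpoint, and it is analytic there too.

It follows that $e$ is harmonic in $(c,w)$ for $w\neq0$. At $w=0$ it has a kink, with slope $\mathrm{Re}[i(\epsilon/T)G'(\pi\rho)]=-T\rho\ln|t(\pi\rho)|$ on the side $w>0$. For a thin pin this kink corresponds to the divergent pinning number found in Ref. [9]. Writing $\mathcal T=|t(\pi\rho)|^2$, we have

$$(\partial_c^2+\partial_w^2)\,e=T\rho\,\ln(1/\mathcal T)\,\delta(w).\tag{14}$$

Equations (10), (11) and (14) give, to first order in $n$ and $1/\gamma$,

$$K_R^{-2}=K^{-2}(1+\lambda),\qquad \lambda=\frac T\epsilon\,nP(s)\ln\frac1{\mathcal T}.\tag{15}$$

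Columns that are not parallel to the lines change the individual moduli, but these changes cancel in the determinant. For a thin column of either sign, $1/\mathcal T=1+u^2$ with $u=\epsilon U/\pi\rho T^2$.

Equation (15) also holds at arbitrary $\gamma$, with $\lambda$ of order one, if the columns are thin and strongly repulsive, $u\gg1$. The net number of lines crossing a column per unit length is fixed at $|j-\rho v|$. Give every crossing in the direction of this net flux an extra weight $u$, and every reverse crossing a weight $1/u$. The free energy $\tilde f$ of the reweighted model obeys exactly

$$f=\tilde f+nT\ln u\int dv\,P(v)\,|j-\rho v| .\tag{16}$$

The reweighting multiplies the wave function by $u$ on the downstream side, which we take to be $x>0$. The matching conditions in each line coordinate become

$$\psi(0^-)=u^{-1}\psi(0^+),\qquad u^{-1}\psi'(0^+)-\psi'(0^-)=Q\,\psi(0^+).\tag{17}$$

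These have a finite limit as $u\to\infty$, describing a one-way valve that is crossed with finite weight. The expansion (10) applied to these valves gives $\tilde f=f_0+O(n)$.

For $n\to0$ at fixed $n\ln u$, the only surviving correction is therefore the last term of (16). That term is homogeneous of degree one in $(\rho,j)$, so in the frame $j=0$ it leaves $f_{\rho\rho}$ and $f_{\rho j}$ unchanged. It raises $f_{jj}$ from $\epsilon/\rho$ to $[\epsilon+2nTP(s)\ln u]/\rho$. Since $2\ln u\simeq\ln(1/\mathcal T)$, this is again (15).

By (9), the transition is at $K^2=1+\lambda$. With (3) this reads

$$\boxed{\;T_g=\frac{n\,\nu_0\,P(s)}{a(\gamma)\,\rho}\,\ln\frac1{\mathcal T}\;},\qquad a(\gamma)=\gamma\,[K(\gamma)^2-1],\tag{18}$$

where $\gamma$ and $\mathcal T$ are evaluated at $T_g$. The coefficient has the limits $a(\infty)=8$ and $a(0)=\pi^2$. Equation (18) is asymptotically exact as $n\to0$ in two situations:

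- at fixed $n\nu_0$, for any column profile, attractive or repulsive, in which case $a=8$;
- at fixed $n\ln U$, for thin repulsive columns and any $\nu_0$.

For Gaussian disorder, the term of first order in $\Delta_0$ is the $U^2$ term of (10). Then $\lambda=\epsilon\Delta_0P(s)/\pi^2\rho^2T^3$, and the condition $\lambda=8/\gamma$ gives

$$T_g=\left[\frac{\epsilon^2\nu_0\Delta_0\,P(s)}{8\pi^2\rho^3}\right]^{1/5}.\tag{19}$$

The relative error is $O(1/\gamma)$. At $T_g$ one has $(8/\gamma)^5=512\,\Delta_0^2P(s)^2/\pi^4\epsilon\rho\nu_0^3$, so this error vanishes at weak disorder.

The error also vanishes at large splay, for any $\Delta_0$ and $\nu_0$. When $v_D/c\to\infty$ at fixed $\lambda$, the spectrum (2) tends to $2\pi\Delta_0P(s)/|q_x|$, and $\lambda$ remains the only expansion parameter. The one divergence in this limit is a logarithm in the self-energy of a single line, which is linear in $\rho$ and drops out of (9). Hence $T_g\propto v_D^{-1/5}$, with no saturation.

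By (19), a plot of $T_g^5$ against field direction reproduces the distribution of the tracks. The integral $\int ds\,T_g^5$ does not depend on that distribution. In this regime, splay can raise $T_g$ in one direction only by lowering it in others.

As a check, we rederive the Gaussian result without (12). For any stationary Gaussian disorder, $f_1=-\frac12\int\frac{d^2q}{(2\pi)^2}S\chi$, where the free fermion response function is

$$\chi=\frac{\epsilon}{2\pi T^2|q_x|}\ln\frac{(c+c_q)^2+(s+q_z/q_x)^2}{(c-c_q)^2+(s+q_z/q_x)^2},\qquad c_q=\frac{T|q_x|}{2\epsilon}.\tag{20}$$

For $c>0$, the Laplacian of the logarithm is $-4\pi\delta(c-c_q)\,\delta(s+q_z/q_x)$. Equation (11) then gives $\lambda=\epsilon S(Q,-sQ)/\pi^2\rho T^3$, and inserting (2) recovers the value used in (19). For point disorder, $S=\Delta_p$, the same expression agrees with the term $\Delta_p\rho^2/2T$ in the replica Bethe ansatz free energy [18]. If both kinds of defect are present, $\Delta_0P(s)$ in (19) is replaced by $\Delta_0P(s)+\rho\Delta_p$.

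We turn to small splay, $v_D\ll c$, with weak Gaussian disorder and Gaussian $P$. At any $K$,

$$f_1=-\frac{\Delta_0}{2T}\int dv\,P(v)\int dz\;C(wz,z),$$

where $C$ is the connected density correlation of the clean array. Its leading oscillating part is $A\rho^2\cos(Qx)\,[\rho^2(x^2+c^2z^2)]^{-K}$, with a known amplitude $A(\gamma)$ [19]. The dominant correction to the moduli comes from applying $\partial_s^2$ to the cosine, which brings down $-Q^2z^2$. At $s=0$ we use (7) and obtain, for $K<3/2$,

$$\lambda=\frac{\Delta_0A\rho Q^2}{2T\epsilon}\int dz\,\frac{z^2e^{-Q^2v_D^2z^2/2}}{(\rho c|z|)^{2K}}=D\,\Gamma\!\left(\tfrac32-K\right)\left(\frac{\sqrt2\,\pi v_D}{c}\right)^{2K-3},\tag{21}$$

with $D=2\pi^2A\Delta_0/T\epsilon c^3$. For $s\ne0$ the integrand acquires a factor $\cos Qsz$, so $\lambda$ is largest at $s=0$.

At $K=1$ one has $A=1/2\pi^2$, and (21) reduces to $\epsilon\Delta_0P(0)/\pi^2\rho^2T^3$. This is a second check of (19). It also shows that at small splay (19) requires $\ell\equiv\ln(c/v_D)\ll\gamma$. For larger $\ell$ the boundary is $K^2-1=\lambda$ with $\lambda$ from (21), as long as $K-1\ll1$.

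When $K-1$ is not small, the transition requires a renormalization of order one. We use the idea of Ref. [5] that splay cuts off Bose glass scaling. On scales $\rho cz=e^l$ with $l<\ell$, the columns are effectively parallel. The integrand of (21) then yields the Giamarchi–Schulz equations [4],

$$\frac{dK}{dl}=-KD,\qquad\frac{dD}{dl}=(3-2K)D .\tag{22}$$

Let $l_*$ be the scale at which $D(l)$ has grown to a small fixed value $D_*$. Let $T_*$ be the largest $T_g$ over field directions. We claim that at $T_*$

$$\ell=l_*+O(1).\tag{23}$$

If $\ell<l_*$, the flow is cut off while it is still perturbative. The total decrease of $K$ is at most $O(\sqrt{D_*})$. For small enough $D_*$ we then have $K_R>1$ in every direction, and the array is liquid.

For the converse we need one nonperturbative input, the transverse Meissner effect of the Bose glass [2]. Stop the flow at $l_*$. The resulting model has disorder $D_*$ and rescaled splay $e^{l_*-\ell}$. Its statistical symmetry under shifts of $\phi$ by a function of $x$ keeps $f_{\rho\rho}$ at its clean value and makes $f_{\rho j}=0$. Without splay, the Meissner effect means that the tilt-dependent part $F(j)$ of the free energy has a cusp:

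$$F(\delta)+F(-\delta)-2F(0)\ge2h_c\delta,\qquad h_c>0 .$$

The free energy is continuous in the splay, since it is approximated up to boundary terms by that of a large fixed box. So for any fixed $\delta$, the left side exceeds $h_c\delta$ once $\ell-l_*$ exceeds a constant. If the array were liquid for all $|j|<\delta$, Eq. (9) would give $F''\le M=\pi^2T^2/f_{\rho\rho}$, and the left side would be at most $M\delta^2$. Choosing $\delta<h_c/M$ gives a contradiction, and (23) follows.

For fixed $K$ between 1 and $3/2$ and $D\to0$, Eq. (22) gives $l_*=\ln(1/D)/(3-2K)+O(1)$. Hence

$$K(T_*)=\frac32-\frac{\ln(1/D)}{2\ln(c/v_D)}+O(1/\ell),\tag{24}$$

for any fixed ratio of the two logarithms between 0 and 1. The whole range between the Vortex glass and Bose glass values of $K$ is thus traversed at splay $v_D/c\lesssim D$.

Finally, let $v_D\to0$ at fixed small $D$, and put $y=2K-3$. Near $K=3/2$ the flow conserves $\sigma^2=6D-y^2$ and reduces to $dy/dl=-(y^2+\sigma^2)/2$. Just below $T_{BG}$ we have $\sigma^2=4\sqrt{6D}\,K'(T_{BG}-T)$, where $K'=dK/dT$. The variable $y$ runs from a positive to a negative value, both large compared with $\sigma$, so $l_*\simeq2\pi/\sigma$. Equation (23) then gives

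$$T_{BG}-T_*\simeq\frac{\pi^2}{\sqrt{6D}\;K'\,\ln^2(c/v_D)},\tag{25}$$

valid for $\ell\gg D^{-1/2}\gg1$. The perturbative half of (23) alone shows that $T_{BG}-T_g$ is at least this large in every field direction, which excludes a $v_D^4$ law. Table I collects the results.

| Regime | Ref. [13] | This work |
|---|---|---|
| Columns of finite strength, any field direction | not treated | Eq. (18) |
| $\Delta_0\to0$, fixed splay | $T_g\to T_{BG}$ | $T_g\propto\Delta_0^{1/5}$, Eq. (19) |
| $v_D\to\infty$ | $T_g$ saturates | $T_g\propto v_D^{-1/5}$, Eq. (19) |
| $v_D/c=D^p\to0$, $p>1$ | $K\to3/2$ | $K\to3/2-1/(2p)$, Eq. (24) |
| $v_D\to0$, fixed disorder | shift $\propto v_D^4$ | shift $\propto1/\ln^2v_D$, Eq. (25) |

*TABLE I. Limits of the phase boundary. The last four rows are for Gaussian disorder. In the last two, our entries refer to $T_*$.*

In summary, the planar Splay glass is a Cardy–Ostlund glass superposed on a frozen distortion of roughness exponent $1/2$. In the dilute limits above, its transition temperature is fixed by the density of columns parallel to the flux lines and by the transmission probability of one column. We have not computed the constant in (23), nor $T_g$ when repulsion, disorder and splay are all of intermediate size, and we make no claim about three dimensions. The simulations of Ref. [13] used 20 lines, a different repulsion and an approximate transport criterion, so they do not test these limits. A direct test would be to measure the equilibrium moduli in (9) while rotating the field.

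---

[1] M. P. A. Fisher, Phys. Rev. Lett. **62**, 1415 (1989).

[2] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993); T. Hwa, D. R. Nelson, and V. M. Vinokur, Phys. Rev. B **48**, 1167 (1993); T. Giamarchi and P. Le Doussal, arXiv:cond-mat/9509008.

[3] J. L. Cardy and S. Ostlund, Phys. Rev. B **25**, 6899 (1982); T. Hwa and D. S. Fisher, Phys. Rev. Lett. **72**, 2466 (1994).

[4] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[5] T. Hwa, P. Le Doussal, D. R. Nelson, and V. M. Vinokur, Phys. Rev. Lett. **71**, 3545 (1993).

[6] U. C. Täuber and D. R. Nelson, Phys. Rep. **289**, 157 (1997).

[7] J. Lidmar, D. R. Nelson, and D. A. Gorokhov, arXiv:cond-mat/0105255.

[8] V. Petäjä, M. Sarjala, M. Alava, and H. Rieger, Phys. Rev. B **73**, 094517 (2006).

[9] I. Affleck, W. Hofstetter, D. R. Nelson, and U. Schollwöck, arXiv:cond-mat/0408478. These authors solve the free fermion problem for one thin pin. They also find the exponent $2K-3$ of Eq. (21) in the tilt dependence of its pinning number.

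[10] L. Radzihovsky, arXiv:cond-mat/0504102.

[11] N. Hatano and D. R. Nelson, Phys. Rev. B **56**, 8651 (1997).

[12] G. Refael, W. Hofstetter, and D. R. Nelson, arXiv:cond-mat/0605746.

[13] T. P. Devereaux, R. T. Scalettar, G. T. Zimanyi, K. Moon, and E. Loh, arXiv:cond-mat/9505064. Our comparisons refer to this version.

[14] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[15] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[16] R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math. **163**, 1019 (2006).

[17] R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951). For the whole line, see B. Simon, J. Funct. Anal. **178**, 396 (2000).

[18] M. Kardar, Nucl. Phys. B **290**, 582 (1987); T. Emig and M. Kardar, arXiv:cond-mat/0101247.

[19] A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, Phys. Rev. B **85**, 155136 (2012).
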